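\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=5.6in,textheight=8in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\fs}{\mathfrak s}\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}

\begin{document}
\title{Generalized K\"ahler manifolds over convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the indecomposable convex cones over which there is a compact generalized K\"ahler manifold of Inoue type. They are the cones of positive definite complex Hermitian matrices and the Lorentz cone of dimension eight, and the monodromy is always arithmetic. This yields odd type generalized K\"ahler manifolds fibering over locally symmetric spaces of arbitrarily high rank, on which the theorems of Simpson and Reznikov about flat bundles fail.
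\end{abstract}

\section{\textmd{Introduction}}

Chen and Nie [7] proved that a compact $4$-manifold has an odd type generalized complex structure exactly when it has a transversely holomorphic $2$-foliation. Their proof uses two commuting almost complex structures. When the same data define a generalized K\"ahler structure [13], the geometry is far more rigid. Apostolov and Gualtieri [3] classified these $4$-manifolds, and the only aspherical non-K\"ahler ones are Inoue surfaces [14].

In higher dimensions a basic problem is to find out how much of the topology of K\"ahler manifolds persists. In all the compact generalized K\"ahler manifolds that we know from the literature, the fundamental group is assembled from K\"ahler groups and solvable groups. This leaves open whether non-abelian Hodge theory constrains the semisimple part of the group. We show that it does not, and we determine the possible monodromy in a natural class of manifolds.

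An Inoue surface is a torus bundle over a quotient of the half line. Replace the half line by any proper convex cone $\Omega$ in a real vector space $V$. A \textbf{manifold of Inoue type over $\Omega$} is a compact complex manifold
$$M=\big((V+i\Omega)\times E\big)/(\Lambda\rtimes\Gamma),$$
where $E$ is a complex vector space, $\Lambda$ is a lattice in $V\oplus E$, and $\Gamma$ is a linear group acting cocompactly on $\Omega$ (see section 2). Let $\mathcal H_m$ be the cone of positive definite complex Hermitian $m\times m$ matrices, and let $\mathcal L_8$ be the forward light cone in $\R^{1,7}$.

\begin{thm}
For an indecomposable proper convex cone $\Omega$ the following are equivalent.
\begin{itemize}
\item[(a)] Some manifold of Inoue type over $\Omega$ is generalized K\"ahler.
\item[(b)] Some manifold of Inoue type over $\Omega$ has a pluriclosed metric.
\item[(c)] $\Omega$ is isomorphic to $\mathcal H_m$ for some $m\geq1$, or to $\mathcal L_8$.
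\end{itemize}
Moreover, for every manifold as in (b) with $\dim V>1$, the group $\Gamma$ induces an arithmetic lattice on $\Omega/\R_+$. Its ambient $\Q$-simple group has real Lie algebra $\mathfrak{sl}_m(\C)\oplus\mathfrak{su}(m)$ or $\mathfrak{so}(1,7)$.
\end{thm}

Simpson [19, \S4] proved that a rigid Zariski dense representation of a K\"ahler group in a complex reductive group comes from a variation of Hodge structure. Its real Zariski closure is therefore of Hodge type, and cannot be $SL_m(\C)$. Reznikov [18] proved that the Borel classes of flat bundles on projective manifolds vanish. The cones $\mathcal H_m$ show that neither statement extends to generalized K\"ahler geometry.

\begin{cor}
For every $m\geq2$ there is a compact generalized K\"ahler manifold $M$ of complex dimension $2m^2$, with both generalized complex structures of type $m^2$, and a representation $\rho:\pi_1(M)\to SL_m(\C)$, such that:
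\begin{itemize}
\item[(i)] the image of $\rho$ is a torsion free cocompact lattice $\Gamma_0$, and $M$ is a torus bundle with a section over $S^1\times N$, where $N=\Gamma_0\backslash SL_m(\C)/SU(m)$;
\item[(ii)] $\rho$ is infinitesimally rigid;
\item[(iii)] the product of the Borel classes $b_3,b_5,\dots,b_{2m-1}$ of $\rho$ is nonzero.
\end{itemize}
No quotient of $\pi_1(M)$ by a solvable normal subgroup is a K\"ahler group.
\end{cor}

\noindent The structures have odd type when $m$ is odd. The locally symmetric base is also recovered by the pluriclosed flow.

\begin{cor}
On these manifolds the pluriclosed flow has a solution $\omega_t$, $t\geq0$, consisting of generalized K\"ahler metrics. As $t\to\infty$, the spaces $(M,\omega_t/t)$ converge in the Gromov--Hausdorff sense to $S^1\times N$ with a locally symmetric metric.
\end{cor}

The case $m=1$ of our construction is the Inoue surface with the generalized K\"ahler structure of [3]. When $\Omega$ is a product of half lines, the manifolds of Inoue type include those of Oeljeklaus--Toma [15] and Endo--Pajitnov [9]. The pluriclosed ones among them were determined in [16, 2, 8]. Other generalized K\"ahler relatives of Inoue surfaces appear in [11, 6]. Flamencourt and Zeghib [12] study Riemannian analogues with non-abelian arithmetic monodromy. Theorem 1.1 concerns manifolds of Inoue type only. We do not characterize generalized K\"ahler groups, and we do not solve the existence problem for generalized complex structures in high dimensions.

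The proof has two parts. First, the metric condition is reduced to the existence of an invariant Hermitian form on $E$ depending affinely on a point of $\Omega$. Such a form forces the growth rates on $E$ to be at most half of those on $V$. Second, we compare this with the fact that the other Galois conjugates of $V$ lie in $E\otimes\C$. Only a threefold symmetry can reconcile the two. In the cases that remain, we build the lattices by twisting the trilinear form $\operatorname{tr}(x_1x_2x_3)$ with a cubic field. This twist is modelled on Springer's twisted composition algebras [20, Ch.~4].

In section 2 we give the definitions, the integrability criterion and the estimate on growth rates. In section 3 we prove Theorem 1.1 and its corollaries.

\section{\textmd{Manifolds of Inoue type and integrability}}

By Gualtieri's theorem ([13], see also [7, Proposition 2.4]), a generalized K\"ahler structure $(\mathcal J_1,\mathcal J_2)$ is given, up to a $B$-field, by a metric $g$ and two orthogonal complex structures $j_\pm$ whose fundamental forms satisfy
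\begin{equation}
d^c_+\omega_+=-d^c_-\omega_-=-H,\qquad dH=0 .
\end{equation}
Here $d^c=i(\bar\partial-\partial)$. In particular $\omega_+$ is \textbf{pluriclosed}, that is, $\partial\bar\partial\omega_+=0$. A complex manifold is called generalized K\"ahler if its complex structure is the $j_+$ of such a triple. If $j_+$ and $j_-$ commute, the types of $\mathcal J_1$ and $\mathcal J_2$ are the complex dimensions of $\ker(j_+-j_-)$ and $\ker(j_++j_-)$.

A \textbf{proper convex cone} is a nonempty open convex cone $\Omega\subset V$, $V\neq0$, whose closure contains no line. It is \textbf{indecomposable} if it is not a product of two such cones. Its characteristic function is $\phi(y)=\int_{\Omega^*}e^{-\xi(y)}d\xi$, where $\Omega^*$ is the dual cone. By [10, \S I.3], $\log\phi$ has positive definite Hessian, and
\begin{equation}
\phi(\gamma y)=|\det\gamma|^{-1}\phi(y)
\end{equation}
for every linear automorphism $\gamma$ of $\Omega$.

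\begin{defn}
Let $E$ be a complex vector space and $\Lambda\subset V\oplus E$ a lattice. Let $\Gamma\subset GL(V)\times GL_\C(E)$ preserve $\Omega$ and $\Lambda$, and act freely, properly discontinuously and cocompactly on $\Omega$. Let $\Lambda$ act on $(V+i\Omega)\times E$ by translations, and let $\Gamma$ act linearly. The quotient $M$ by $\Lambda\rtimes\Gamma$ is a manifold of Inoue type over $\Omega$.
\end{defn}

We write $\gamma=(\gamma_V,\gamma_E)$ for elements of $\Gamma$, and use coordinates $z=x+iy$ on $V+i\Omega$ and $w$ on $E$. The map $(z,w)\mapsto y$ makes $M$ a bundle over $\Gamma\backslash\Omega$ with fiber $(V\oplus E)/\Lambda$ and section $y\mapsto(iy,0)$. So $M$ is a compact aspherical complex manifold.

\begin{lem}
The subspace $V$ is not spanned by vectors of $\Lambda$.
\end{lem}
\begin{proof}
Otherwise $|\det\gamma_V|=1$ for all $\gamma\in\Gamma$, and $\phi$ descends to the compact space $\Gamma\backslash\Omega$. But $\phi$ is unbounded along every ray, by (2).
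\end{proof}

\begin{thm}
For a manifold $M$ of Inoue type the following are equivalent.
\begin{itemize}
\item[(a)] $M$ is generalized K\"ahler.
\item[(b)] $M$ has a pluriclosed metric.
\item[(c)] There is an affine map $y\mapsto h_y$ from $V$ to the Hermitian forms on $E$, positive definite for $y\in\Omega$, such that
$$h_{\gamma_Vy}(\gamma_Ew,\gamma_Ew)=h_y(w,w)\quad\text{for all }\gamma\in\Gamma.$$
\end{itemize}
In this case there is a generalized K\"ahler structure with commuting $j_\pm$ and with types $\dim_\R V$ and $\dim_\C E$.
\end{thm}
\begin{proof}
By (1), (a) implies (b).

Assume (b), and lift the metric to $((V+i\Omega)\times E)/\Lambda$. The compact torus $(V\oplus E)/\Lambda$ acts there holomorphically, and $\Gamma$ normalizes this action. Averaging over the torus gives a $\Gamma$-invariant pluriclosed metric whose coefficients $g_{I\bar J}$ depend only on $y$. The pluriclosed equation reads
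$$\partial_K\partial_{\bar L}g_{I\bar J}+\partial_I\partial_{\bar J}g_{K\bar L}
=\partial_K\partial_{\bar J}g_{I\bar L}+\partial_I\partial_{\bar L}g_{K\bar J}.$$
Let $K,L$ be $z$-indices and $I,J$ be $w$-indices. Every term but the first contains a $w$-derivative and vanishes. Hence $\partial^2g_{I\bar J}/\partial y^K\partial y^L=0$. So the restriction of the metric to the $E$-directions is affine in $y$, which gives (c).

Assume (c), and put
$$\omega_V=i\partial\bar\partial\log\phi(y),\qquad
\omega_E=\frac i2\sum h_{\alpha\bar\beta}(y)\,dw^\alpha\wedge d\bar w^\beta=\beta_0+\sum_a y^a\beta_a .$$
Here $\beta_0$ and the $\beta_a$ are constant real $(1,1)$-forms on $E$, and $\omega_V$ is a K\"ahler form on $V+i\Omega$. Both $\omega_V$ and $\omega_E$ are invariant under $\Lambda\rtimes\Gamma$. Let $j_+$ be the given complex structure, and obtain $j_-$ by reversing it on $E$. These structures are integrable, commute, and descend to $M$. For any $c>0$, the forms $\omega_\pm=c\,\omega_V\pm\omega_E$ are the fundamental forms of a single metric. Since $d^c_\pm y^a=-dx^a$, we get
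$$d^c_\pm\omega_\pm=\mp\sum_a dx^a\wedge\beta_a .$$
Thus (1) holds with the closed form $H=\sum dx^a\wedge\beta_a$.
\end{proof}

If $X$ is an endomorphism of a space $U$, let $r(X,U)$ be the maximum of $|\operatorname{Re}\mu|$ over its eigenvalues $\mu$. The next estimate is used in both directions of Theorem 1.1.

\begin{lem}
Let $h$ be an affine map from $V$ to the Hermitian forms on $E$, positive definite at some point. Suppose that the flow of $X\in\mathfrak{gl}(V)\oplus\mathfrak{gl}_\C(E)$ preserves the function $h_y(w,w)$. Then $r(X,E)\leq\frac12\,r(X,V)$.
\end{lem}
\begin{proof}
Let $w\in E$ be an eigenvector with eigenvalue $\mu$. The affine function $\ell(y)=h_y(w,w)$ is nonzero, and $\ell(e^{sX}y)=e^{-2s\operatorname{Re}\mu}\ell(y)$. If $\ell$ is constant, then $\operatorname{Re}\mu=0$. Otherwise the linear part of $\ell$ shows that $-2\operatorname{Re}\mu$ is an eigenvalue of $X$ on $V$.
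\end{proof}

\section{\textmd{Proof of Theorem 1.1}}

We need two facts about an indecomposable proper convex cone $\Omega\subset V$ with $\dim V>1$.

First suppose that $\Omega$ is symmetric. Then it is a Lorentz cone of dimension $d\geq3$, or a cone of positive definite Hermitian matrices over $\R$, $\C$, $\mathbb H$, or (in size three) the octonions [10, Ch.~V]. Its automorphism group has Lie algebra $\R\oplus\fs$, where $\fs$ is respectively
$$\mathfrak{so}(1,d-1),\quad\mathfrak{sl}_m(\R),\quad\mathfrak{sl}_m(\C),\quad\mathfrak{sl}_m(\mathbb H),\quad\mathfrak e_{6(-26)} .$$
If a discrete linear group acts cocompactly on $\Omega$, the Lie algebra of its Zariski closure contains $\fs$, by Borel's density theorem [17, Ch.~V].

Second, suppose that $\Omega$ is not symmetric. Benoist [4] proved that a discrete linear group acting cocompactly on $\Omega$ is then Zariski dense in $GL(V)$. In this case put $\fs=\mathfrak{sl}(V)$.

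In every case $\fs$ is a noncompact simple real Lie algebra, and it acts irreducibly on $V_\C=V\otimes\C$. Its complexification is simple unless $\Omega\cong\mathcal H_m$. (The Lorentz cone of dimension four is $\mathcal H_2$.)

\begin{prop}
Let $M$ be a pluriclosed manifold of Inoue type over an indecomposable cone $\Omega$ with $\dim V>1$. Then $\Omega$ is $\mathcal H_m$ or $\mathcal L_8$, and $\Gamma$ is arithmetic as described in Theorem 1.1.
\end{prop}
\begin{proof}
Take $h$ as in Theorem 2.3. The Zariski closure of $\Gamma$ in $GL(V\oplus E)$ is defined over $\Q$ with respect to $\Lambda$. It lies in $GL(V)\times GL_\C(E)$ and preserves $h$. Its elements acting trivially on $V$ preserve a positive definite form $h_y$, so they form a compact group. The unipotent radical acts trivially on the irreducible module $V$, and is therefore trivial. Hence the Zariski closure is reductive, with Lie algebra
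$$\fh=\mathfrak z\oplus\fs\oplus\fk .$$
Here $\mathfrak z$ is the center, and $\fk$ is compact, semisimple, and acts trivially on $V$. Every simple ideal of $\fk_\C$ is stable under complex conjugation.

Consider the semisimple $\fh_\C$-module
$$\Lambda\otimes\C=V_\C\oplus E^{1,0}\oplus E^{0,1}.$$
Choose $X\in\fs$ with $r(X,V)>0$. Lemma 2.4 shows that $V_\C$ is not isomorphic to a submodule of $E^{1,0}\oplus E^{0,1}$. So $V_\C$ is an isotypic component.

The group $\operatorname{Aut}(\C)$ acts semilinearly on $\Lambda\otimes\C$ and on $\fh_\C$. It permutes the isotypic components and the simple ideals. Call the images of $V_\C$ its \emph{conjugates}. There are finitely many, and by Lemma 2.2 there are at least two. Each is an irreducible isotypic component, so each conjugate $U\neq V_\C$ lies in $E^{1,0}$ or in $E^{0,1}$. It follows that
\begin{equation}
\overline U\neq U,\qquad r(X,U)\leq\tfrac12\,r(X,V)\quad\text{for all }X\in\fs .
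\end{equation}

The \emph{support} of a conjugate is the set of simple ideals of $\fh_\C$ that act nontrivially on it. We claim that
\begin{equation}
\text{only the support of $V_\C$ is stable under complex conjugation.}
\end{equation}
By transitivity, all supports belong to the same number $\nu$ of conjugates. Complex conjugation acts on the conjugates having the support of $V_\C$, and by (3) it fixes only $V_\C$. So $\nu$ is odd. For any other stable support, it would act on the $\nu$ corresponding conjugates without a fixed point. This is impossible, which proves (4).

\emph{Case 1: $\fs_\C$ is simple.} Every support is then a single ideal, and every simple ideal is stable under complex conjugation. By (4), all supports equal $\{\fs_\C\}$. So $\fg=\fs$ is defined over $\Q$.

Let $U=\sigma(V_\C)\neq V_\C$ be a conjugate. All irreducible representations of $\fs_\C$ are defined over its split $\Q$-form. The action of $\sigma$ on $\fs_\C$ differs from its action through that form by a linear automorphism. Hence $U$, as an $\fs_\C$-module, is $V_\C$ twisted by a linear automorphism.

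In types $A$ and $E_6$, such a twist is $V_\C$ or its dual. For $\mathfrak{so}_d(\C)$ with $d\neq8$, every automorphism comes from $O_d(\C)$, so the twist is $V_\C$. In all these cases $r(X,U)=r(X,V)$, contradicting (3). Thus $\Omega\cong\mathcal L_8$.

\emph{Case 2: $\Omega\cong\mathcal H_m$, $m\geq2$.} Now $\fs_\C=\fs_1\oplus\fs_2$, and complex conjugation exchanges the two ideals. Form the graph whose vertices are the images of $\fs_1$ under $\operatorname{Aut}(\C)$, and whose edges are the supports. All vertices have the same degree. By (4), every edge contains $\fs_1$ or $\fs_2$.

Suppose that there were no third vertex. A conjugate $U\neq V_\C$ would be an irreducible module of dimension $m^2$ on which both $\fs_1$ and $\fs_2$ act nontrivially. It would therefore be a tensor product of two standard or dual modules. For $X=\operatorname{diag}(1,-1,0,\dots,0)$ we would get $r(X,U)=2=r(X,V)$, contradicting (3).

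So there is another vertex. Every such vertex lies in $\fk_\C$ and is fixed by complex conjugation. It is therefore joined to both $\fs_1$ and $\fs_2$, and to nothing else. Hence the common degree is two. Since $\fs_1$ is joined to every other vertex, the graph is a triangle. The sum $\fg$ of its vertices is a $\Q$-simple ideal with real form $\mathfrak{sl}_m(\C)\oplus\mathfrak{su}(m)$.

In both cases, a finite index subgroup of $\Gamma$ acts on $\fg$ by inner automorphisms, and it preserves the lattice $\fg\cap\operatorname{End}(\Lambda)$. So its image lies in an arithmetic subgroup of the adjoint group of $\fg$. That subgroup projects to an arithmetic lattice in the adjoint group of $\fs$, because the remaining factor is compact. Since $\Gamma$ acts cocompactly on $\Omega/\R_+$, its image has finite index in this lattice.
\end{proof}

We turn to existence. Let $A$ be one of the following algebras over $\Q$:
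\begin{itemize}
\item $M_m(\Q)$, with $\kappa$ the transpose and $\tau$ the trace;
\item the Cayley octonions, with $\kappa$ the conjugation and $\tau$ the real part.
\end{itemize}
Extend $\kappa$ and $\tau$ complex linearly to $A_\C$, and put $x^*=\kappa\bar x$. Then $\tau(xx^*)>0$ for $x\neq0$. On $A_\C^3$ consider the trilinear form
$$t(x_1,x_2,x_3)=\tau((x_1x_2)x_3).$$
For $s\in S_3$, let $\kappa_s=1$ if $s$ is even and $\kappa_s=\kappa$ if $s$ is odd. Define a linear map $P_s$ of $A_\C^3$ by $(P_sx)_{s(i)}=\kappa_sx_i$. The form $t$ is cyclically symmetric, and $\kappa$ is an anti-automorphism preserving $\tau$. So every $P_s$ preserves $t$.

Next we define a connected semisimple group $G\subset GL(A_\C)^3$ preserving $t$. For matrices, $G$ is the image of $SL_m(\C)^3$ acting by
$$x_i\longmapsto g_{i+1}\,x_i\,g_{i+2}^{-1}\qquad(\text{indices mod }3).$$
For octonions, $G$ consists of all triples in $SO(A_\C)^3$ that preserve $t$. By triality it is $\operatorname{Spin}_8(\C)$, and each projection to $SO(A_\C)$ is a double cover [20, Ch.~3].

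In both cases the $P_s$ normalize $G$. This is clear for octonions, and for cyclic $s$. In the matrix case, conjugation by $P_{(23)}$ induces
\begin{equation}
(g_1,g_2,g_3)\longmapsto(\kappa g_1^{-1},\kappa g_3^{-1},\kappa g_2^{-1}).
\end{equation}

Let $k$ be a cubic field with a real embedding $\sigma_1$ and nonreal embeddings $\sigma_2$ and $\sigma_3=\bar\sigma_2$. Let $\delta$ be a square root of its discriminant. Choose lattices $L^\pm$ in the $\pm1$ eigenspaces of $\kappa$ on $A$, and put
$$\Lambda=\big\{(\sigma_ia+\delta\,\sigma_ib)_{i=1,2,3}\ :\ a\in L^+\otimes\mathcal O_k,\ b\in L^-\otimes\mathcal O_k\big\}\subset A_\C^3 .$$
The $\sigma_i$ are linearly independent, so $\Lambda\otimes\C=A_\C^3$. From now on, rationality and reality in $A_\C^3$ refer to $\Lambda$. Put
$$V=\{y\in A_\C:y=y^*\},\qquad E=A_\C,\qquad h_y(w,w')=t(y,w,w'^*).$$
The invariance of $t$ under $P_{(23)}$ shows that $h_y$ is Hermitian for $y\in V$.

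For matrices, let $\Omega=\mathcal H_m\subset V$ and $S=\{y\in\Omega:\det y=1\}$. For octonions, $V=\R\oplus i\operatorname{Im}\mathbb O$, and the norm has signature $(1,7)$ on $V$. Let $\Omega\cong\mathcal L_8$ be the light cone containing $1$, and let $S$ be its hyperboloid of norm one. In both cases $\Omega=\R_+\times S$.

\begin{lem}
The group $G$ is defined over $\Q$, and the map $(y,w)\mapsto(y,w,w^*)$ identifies $V\oplus E$ with $\Lambda\otimes\R$. The group $G(\R)^0$ lies in $GL(V)\times GL_\C(E)$, preserves $h$, and acts transitively on $S$ with compact stabilizers. The form $h_y$ is positive definite for $y\in\Omega$.
\end{lem}
\begin{proof}
Let $\sigma\in\operatorname{Aut}(\C)$ act on $A_\C^3$ through the coefficients. Define $s\in S_3$ by $\sigma\sigma_i=\sigma_{s(i)}$. Then $\sigma\delta=\operatorname{sgn}(s)\delta$, so $\sigma(x_i)=\kappa_sx_{s(i)}$ for $x\in\Lambda$. Thus
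$$\sigma_\Lambda=P_s\circ\sigma$$
is the $\sigma$-semilinear map that fixes $\Lambda$ pointwise. Both of its factors normalize $G$, so $G$ is defined over $\Q$.

When $\sigma$ is complex conjugation, $\sigma_\Lambda(x)=(x_1^*,x_3^*,x_2^*)$. This gives the description of $\Lambda\otimes\R$. Elements of $G(\R)$ preserve $t$ and act complex linearly on each of the three summands. So they preserve $V$, the complex space $E$, and $h$.

For matrices, (5) shows that $G(\R)^0$ is the image of $SU(m)\times SL_m(\C)$, acting by
\begin{equation}
(u,g)\cdot(y,w)=\big(gyg^*,\ (g^*)^{-1}wu^{-1}\big).
\end{equation}
For octonions, the first projection is an isogeny defined over $\R$. So it maps $G(\R)^0$ onto $SO^0(1,7)$ with finite kernel. In both cases the action on $S$ is transitive with compact stabilizers.

Finally, $h_1(w,w)=\tau(ww^*)$ is positive definite. By transitivity and linearity in $y$, so is $h_y$ for every $y\in\Omega$.
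\end{proof}

\begin{lem}
The stabilizer of $\Lambda$ in $G(\R)^0$ is a cocompact lattice.
\end{lem}
\begin{proof}
By the compactness criterion of Borel--Harish-Chandra and Mostow--Tamagawa [5], it suffices to show that $G$ has no nontrivial cocharacter defined over $\Q$. Let $X$ be the infinitesimal generator of such a cocharacter. It is diagonalizable with integer eigenvalues, preserves the three summands of $A_\C^3$, and commutes with every $\sigma_\Lambda$. The maps $\sigma_\Lambda$ permute the summands transitively. So $X$ has the same eigenvalues on all three, and $r(X,V)=r(X,E)$. By Lemma 2.4 both numbers vanish, and $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Theorem 2.3 shows that (a) and (b) are equivalent. A cone of dimension one is $\mathcal H_1$. So Proposition 3.1 shows that (b) implies (c), and it also gives the statement on arithmeticity.

It remains to show that (c) implies (a). By Selberg's lemma, the lattice of Lemma 3.3 has a torsion free subgroup $\Gamma_0$ of finite index. It acts freely, properly and cocompactly on $S$. By Dirichlet's theorem there is a unit $\epsilon\in\mathcal O_k$ with $\sigma_1\epsilon>1$. Its norm $\sigma_1\epsilon\,|\sigma_2\epsilon|^2$ equals $1$. Hence the map
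$$\epsilon\cdot(y,w)=(\sigma_1\epsilon\cdot y,\ \sigma_2\epsilon\cdot w)$$
preserves $h$. It also preserves $\Lambda$ and $\Omega$, and it commutes with $G$. The group $\Gamma=\langle\epsilon\rangle\times\Gamma_0$ acts freely and properly on $\Omega$, with quotient $S^1\times(\Gamma_0\backslash S)$. This defines a manifold of Inoue type over $\Omega$, and it is generalized K\"ahler by Theorem 2.3.
\end{proof}

\begin{proof}[Proof of Corollary 1.2]
Take $A=M_m(\Q)$. Then $\dim_\R V=\dim_\C E=m^2$, which gives the dimension and the types. Apply Selberg's lemma to the preimage of the lattice in $SU(m)\times SL_m(\C)$. We may then regard $\Gamma_0$ as a torsion free cocompact lattice in this product. It projects isomorphically onto a cocompact lattice in $SL_m(\C)$. Let $\rho$ be the projection of $\pi_1(M)=\Lambda\rtimes(\Z\times\Gamma_0)$ onto that lattice. This proves (i).

Let $\fs=\mathfrak{sl}_m(\C)$, with the action $\operatorname{Ad}\rho$. There is an exact sequence
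$$H^1(\Z\times\Gamma_0,\fs)\longrightarrow H^1(\pi_1(M),\fs)\longrightarrow\operatorname{Hom}_\Gamma(\Lambda,\fs).$$
The last term vanishes, because $\epsilon$ acts trivially on $\fs$ and has no eigenvalue $1$ on $\Lambda\otimes\R$. The first term is $H^1(\Gamma_0,\fs)\oplus H^0(\Gamma_0,\fs)$. It vanishes by Weil's rigidity theorem and Borel's density theorem [17, Ch.~V, VII]. This proves (ii).

The invariant forms on $SL_m(\C)/SU(m)$ are an exterior algebra on the Borel classes, and the product of these classes is a volume form. The Borel classes of $\rho$ are their pullbacks under $M\to N$. This map has a section, which proves (iii).

Finally, let $R$ be a solvable normal subgroup of $\pi_1(M)$. By Borel density, $\rho(R)$ is central in $SL_m(\C)$. It is also torsion free, so it is trivial. Hence $\rho$ descends to $\pi_1(M)/R$. There it is still rigid, with real Zariski closure $SL_m(\C)$. By Simpson's theorem, $\pi_1(M)/R$ is not a K\"ahler group.
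\end{proof}

\begin{proof}[Proof of Corollary 1.3]
The pluriclosed flow is $\partial_t\omega=-\rho_B^{1,1}$, where $\rho_B$ is the Bismut--Ricci form [21]. In complex dimension $n$, if $d\omega^{n-1}=df\wedge\omega^{n-1}$, then $\rho_B=\rho_C+2i\partial\bar\partial f$, where $\rho_C$ is the Chern--Ricci form [1]. For $\omega=c\,\omega_V+\omega_E$, expanding $\omega^{n-1}$ shows that this applies with $f=\log\det h$. Therefore
$$\rho_B=-i\partial\bar\partial\log\frac{\det\operatorname{Hess}\log\phi}{\det h}.$$

The group generated by $G(\R)^0$ and the maps $(y,w)\mapsto(\lambda^2y,\lambda^{-1}w)$, $\lambda>0$, is transitive on $\Omega$. It preserves $h$ and has determinant one on $V\oplus E$. By (2), $\det\operatorname{Hess}\log\phi$ is thus a constant multiple of $\phi^2$, and $\det h$ is a constant multiple of $\phi^{-1}$. Hence $\rho_B=-3\omega_V$ for every $c$, and
$$\omega_t=(1+3t)\,\omega_V+\omega_E$$
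solves the flow. These metrics are generalized K\"ahler by the proof of Theorem 2.3.

For the metric $\omega_t/t$, the projection $M\to\Gamma\backslash\Omega$ is a Riemannian submersion. The metrics on the base converge to a positive multiple of the locally symmetric metric $\operatorname{Hess}\log\phi$. The fibers are flat tori, on which the metric converges along $V$ and tends to zero along $E$. Since $\sigma_1(\mathcal O_k)$ is dense in $\R$, the projection of $\Lambda$ to $V$ is dense. So $E$ is dense in each fiber. The diameters of the fibers therefore tend to zero, uniformly over the compact base.
\end{proof}

\begin{ex}
Let $F\subset\C$ be the splitting field of $x^3-x-1$. Let $c$ be an automorphism of $F$ of order two, other than complex conjugation. Up to commensurability, $\Lambda$ is the group of Hermitian $m\times m$ matrices over $\mathcal O_F$, and
$$\Gamma_0=\{g\in SL_m(\mathcal O_F):\ g\cdot{}^tc(g)=1\}.$$
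The action is $y\mapsto gyg^*$, and $\epsilon$ is the real root of the polynomial. So the unitary group of one involution of $F$ acts on the Hermitian matrices of another. For $m=1$ we obtain an Inoue surface. For $m=3$ we obtain an odd type generalized K\"ahler manifold that is a $T^{27}$-bundle over $S^1\times N^8$, where $\pi_1(N)$ has Kazhdan's property (T).
\end{ex}

\noindent\emph{Remark}: The restriction in Theorem 1.1 comes from the metric, and not from the complex structure. Suppose that $\Gamma_0\subset SL_d(\Z)$ preserves a proper convex cone $\Omega$, and acts freely and cocompactly on $\Omega/\R_+$. Then $\Lambda=\mathcal O_k^d\subset\R^d\oplus\C^d$ and $\Gamma=\langle\epsilon\rangle\times\Gamma_0$ define a manifold of Inoue type. The light cone of $3x_0^2-x_1^2-x_2^2$ is an example, and by Theorem 1.1 the resulting manifold is not pluriclosed. We do not know whether a compact generalized K\"ahler manifold of some other kind can have a rigid representation onto a cocompact lattice in $SL_m(\R)$, $m\geq3$.

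\end{document}
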